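\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\tg}{\tilde g}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Neumann data along nonsmooth hypersurfaces]{Convex escape functions and $L^2$ restriction bounds for Neumann data along nonsmooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normalized Neumann data of Laplace eigenfunctions are $O(1)$ in $L^2(H)$ whenever the hypersurface $H$ is locally the graph of a difference of convex functions. This includes all $C^{1,1}$ hypersurfaces and all convex hypersurfaces. The metric is only assumed to be Lipschitz, and $H$ may meet the boundary of the manifold in any way. The same bound holds for quasimodes of semiclassical Schr\"odinger operators with Lipschitz potentials. It fails if the Lipschitz condition on the metric, or on the normal of a $C^{1,1}$ hypersurface, is replaced by any weaker modulus of continuity.
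\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact manifold of dimension $n\ge2$ and class $C^{1,1}$, with possibly empty boundary, and let $g$ be a Lipschitz Riemannian metric on $M$. We study the solutions of
\[
-\Delta_g\phi_j=\lambda_j^2\phi_j,\qquad \|\phi_j\|_{L^2(M)}=1,\qquad \lambda_j>0,
\]
under the Dirichlet or the Neumann condition on $\partial M$. Christianson, Hassell and Toth \cite[Theorem 1]{CHT} proved that $\|\lambda_j^{-1}\partial_\nu\phi_j\|_{L^2(H)}=O(1)$ if $g$ is smooth, $H$ is a smooth hypersurface, and $H\cap\partial M=\emptyset$. We remove the last hypothesis and weaken the first two as far as the H\"older scale allows.

A \emph{DC graph} in $\R^n$ is a set which, after a rotation, has the form
\[
\{x_n=\gamma_1(x')-\gamma_2(x')\},\qquad \gamma_1,\gamma_2:\R^{n-1}\to\R\ \text{ convex and Lipschitz}.
\]
We call a compact set $H\subset M$ a \emph{DC hypersurface} if it is covered by finitely many charts, interior or boundary, in each of which it lies in a finite union of DC graphs. It carries the $(n-1)$-dimensional Hausdorff measure, and its unit normal $\nu$ is defined up to sign almost everywhere. Examples are $C^{1,1}$ hypersurfaces, polyhedral hypersurfaces, and boundaries of convex bodies.

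\begin{theorem}\label{main}
For every DC hypersurface $H\subset M$,
\[
\|\lambda_j^{-1}\partial_\nu\phi_j\|_{L^2(H)}=O(1).
\]
No assumption is made on $H\cap\partial M$.
\end{theorem}

Theorem \ref{main} is the case $V=-1$, $h=\lambda_j^{-1}$ of an estimate for Schr\"odinger operators.

\begin{theorem}\label{main2}
Let $V$ be a real Lipschitz function on $M$ and let $H\subset M$ be a DC hypersurface. For $0<h\le1$ and all $u\in H^2(M)$ satisfying the Dirichlet or the Neumann condition,
\[
\|h\partial_\nu u\|_{L^2(H)}\le C\big(\|u\|_{L^2(M)}+h^{-1}\|(-h^2\Delta_g+V)u\|_{L^2(M)}\big).
\]
The constant depends on $H$ only through the charts, the number of graphs, and the Lipschitz constants of the convex functions defining them.
\end{theorem}

The constant involves no pointwise bound on the curvature of $H$. The boundary of a convex body in $\R^n$ is covered by $2n$ graphs of convex functions with Lipschitz constant $\sqrt n$. So in a bounded $C^{1,1}$ domain $\Omega\subset\R^n$,
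\[
\sup_j\ \sup_{\mathcal K\text{ convex body}}\|\lambda_j^{-1}\partial_\nu\phi_j\|_{L^2(\partial\mathcal K\cap\overline\Omega)}<\infty .
\]

The bound $O(1)$ is attained in the smooth case \cite[Section 6]{CHT}. The regularity assumptions are also sharp, in the following sense.

\begin{theorem}\label{sharp}
Let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. In each of the following settings there are examples in which $\|\lambda_j^{-1}\partial_\nu\phi_j\|_{L^2(H)}$ is unbounded.
\begin{enumerate}
\item[(a)] $M$ is the round sphere $\mathbb S^n$ and $H$ is a closed $C^{1,\omega}$ hypersurface. If $n\ge3$, one can also require $H$ to be of class $W^{2,p}$ for all $p<\infty$.
\item[(b)] $M$ is the torus $\mathbb T^n$ with a $C^{0,\omega}$ metric and $H$ is a coordinate subtorus.
\end{enumerate}
\end{theorem}

We do not claim that the DC condition is necessary for an individual $H$, and we do not treat corners of $\partial M$.

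For $H=\partial M$ and Dirichlet eigenfunctions, the $O(1)$ bound comes from Rellich's identity; see \cite{HT}. For smooth interior hypersurfaces it also follows from Tataru's trace theorem for the wave equation \cite{Ta}. Theorem 2 of \cite{CHT} treats smooth potentials, with $H$ in the classically allowed region. Tacy \cite{Tac} extended it to quasimodes of operators with smooth real symbols, and this was applied to layer potentials on piecewise smooth boundaries in \cite{HaT}. Galkowski \cite{Ga} obtained weighted refinements near the glancing set, and Wu \cite{Wu} obtained improvements under assumptions on the defect measure. These interior results concern smooth coefficients and smooth pieces of hypersurface away from $\partial M$. The proof in \cite{CHT} needs $h^\delta\|\phi_j\|^2_{L^2(H)}=O(1)$ for some $\delta<2/3$, which it takes from \cite{BGT}. For Lipschitz metrics, which arise when $M$ is doubled, the sharp bound on this squared norm for spectral clusters is $h^{-2/3}$ \cite{Bl}. We use no bound on the Dirichlet data.

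Here is the plan of the proof. We choose a convex function $a$ which has a crease along $H$. To each point of phase space it assigns a length $\ell$ between $h$ and $h^{2/3}$. Roughly, the slope of $a$ along the corresponding ray changes by $h/\ell$ in time $\ell^2/h$. Sorting phase space according to $\ell\approx2^{-k}h^{2/3}$ gives a decomposition $u=\sum u_k$ (Section \ref{S:calc}). In Section \ref{S:mass} a positive commutator argument gives
\[
\sum_k8^k\|u_k\|^2_{L^2}=O(1).
\]
This controls the sum of the squared norms of the Neumann data of the $u_k$. In Section \ref{S:neu} we show that these data are almost orthogonal on $H$, although $\nu$ may be discontinuous. That step avoids a logarithmic loss. Section \ref{S:bdry} treats the boundary, and Section \ref{S:sharp} contains the examples.

Several tools are borrowed. The choice of scale is modelled on the Fefferman--Phong decompositions described in \cite{Fe}. The smoothing of $a$ by a logarithmic Laplace transform is the device behind the entropic barrier \cite{BE}. The regularization of $g$ at scale $h^{2/3}$ is as in \cite{Sm,Bl}, and the reflection of a Lipschitz metric is as in \cite{BM}.

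\section{Microlocalization adapted to a convex function}\label{S:calc}

In Sections \ref{S:calc}--\ref{S:neu} we work on $\R^n$ with
\[
P=hD_i\,g^{ij}\,hD_j+V,\qquad H=\{d=0\},\qquad d=x_n-\gamma_1(x')+\gamma_2(x').
\]
Here $g=(g^{ij})$ is real, symmetric and uniformly positive, $V$ is real, $g,V\in W^{1,\infty}$, and the $\gamma_i$ are convex and Lipschitz. We fix $u\in L^2$ whose semiclassical Fourier transform is supported in $\{|\xi|\le R\}$, and put
\[
\cD=\|u\|+h^{-1}\|Pu\|.
\]
Unmarked norms are those of $L^2(\R^n)$. Implicit constants depend only on $n$, $R$, the bounds on $g$ and $V$, and the Lipschitz constants of the $\gamma_i$.

\subsection{Approximate subdifferentials}
Define the convex Lipschitz function
\[
a(x)=\max(x_n+\gamma_2,\gamma_1)+\gamma_1+\gamma_2+|x|.
\]
The domain of its Legendre transform $a^*$ is bounded and contains a unit ball. For $\ell>0$ set
\begin{gather*}
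E(x,p)=a(x)-x\cdot p+a^*(p),\qquad \Lambda_\ell(x)=\{p:E(x,p)\le\ell\},\\
\sigma_\ell(x,v)=\max_{p,q\in\Lambda_\ell(x)}v\cdot(p-q),\qquad
a^\ell(x)=\ell\log\int e^{(x\cdot p-a^*(p))/\ell}\,dp .
\end{gather*}
The function $E(x,\cdot)$ is convex and nonnegative, and its zero set is the subdifferential $\partial a(x)$. The set $\Lambda_\ell(x)$ is a convex body, and $\sigma_\ell(x,\cdot)$ is a norm with $\sigma_\ell(x,v)\lesssim|v|$.

\begin{lemma}\label{L:convex}
Let $p_0\in\partial a(x)$.
\begin{enumerate}
\item[(i)] For $t\ge1$, $\Lambda_\ell(x)\subset\Lambda_{t\ell}(x)\subset p_0+t(\Lambda_\ell(x)-p_0)$. Moreover
\[
\sigma_\ell\le\sigma_{t\ell}\le t\sigma_\ell,\qquad \sigma_\ell(x+y,v)\lesssim(1+|y|/\ell)\,\sigma_\ell(x,v).
\]
\item[(ii)] If $\sigma_\ell(x,y)\le\ep\ell$ with $\ep\le1/2$, then $E(x+y,p_0)\le\ep\ell$ and
\[
\Lambda_\ell(x)\subset\Lambda_{(1+2\ep)\ell}(x+y),\qquad\Lambda_\ell(x+y)\subset\Lambda_{(1+2\ep)\ell}(x).
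\]
\item[(iii)] Writing $\sigma=\sigma_\ell(x,\cdot)$, we have $\ell\,\nabla^2a^\ell(v,v)\approx\sigma(v)^2$,
\begin{gather*}
|v\cdot(\nabla a^\ell-p_0)|+|\ell\partial_\ell(v\cdot\nabla a^\ell)|\lesssim\sigma(v),\\
|\nabla^ra^\ell(v_1,\dots,v_r)|\le C_r\ell^{1-r}\sigma(v_1)\cdots\sigma(v_r)\qquad(r\ge2).
\end{gather*}
\item[(iv)] If $|d(x)|\lesssim\ell$ and $\gamma_1,\gamma_2$ are differentiable at $x'$, then $|v\cdot\nabla d(x)|\lesssim\sigma_\ell(x,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from convexity in $p$ and from $|E(x+y,p)-E(x,p)|\lesssim|y|$. It implies
\begin{equation}\label{growth}
|v\cdot(p-p_0)|\le\sigma_\ell(x,v)\max(1,E(x,p)/\ell).
\end{equation}
For (ii), use the identity
\[
E(x+y,p)=E(x,p)-y\cdot(p-p_0)+E(x+y,p_0).
\]
The left side has minimum $0$ in $p$, so \eqref{growth} gives $E(x+y,p_0)\le\ep\ell$. Both inclusions now follow from the identity and \eqref{growth}.

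For (iii), consider the probability measure proportional to $e^{-E(x,p)/\ell}dp$. Its mean is $\nabla a^\ell$, and its $r$th cumulant is $\ell^{r-1}\nabla^ra^\ell$. Also $\ell\partial_\ell(v\cdot\nabla a^\ell)$ is the covariance of $v\cdot p$ and $E/\ell$. By (i), $|\Lambda_{t\ell}|\le t^n|\Lambda_\ell|$. Hence the normalizing integral is comparable to $|\Lambda_\ell|$, and every moment of $E/\ell$ is bounded. The upper bounds follow from \eqref{growth}. If $q_\pm$ are extremal points of $v\cdot p$ on $\Lambda_\ell$, the two sets $q_\pm+\frac14(\Lambda_\ell-q_\pm)$ have probability $\gtrsim1$, and the values of $v\cdot p$ on them differ by at least $\sigma(v)/2$. This bounds the variance from below.

If $x\in H$, then $\nabla d(x)$ is the difference of two elements of $\partial a(x)$. Since $\nabla d$ is independent of $x_n$, (iv) follows from (i).
\end{proof}

\subsection{Symbol classes}
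Let $K$ be a large constant, and let $h$ be small depending on $K$. Until the end of Section \ref{S:mass}, implicit constants are independent of $K$. Put
\[
\ell_k=2^{-k}h^{2/3},\qquad\theta_k=Kh/\ell_k,\qquad a_k=a^{\ell_k},\qquad\text{so that}\quad \theta_k^2/\ell_k=K^28^k .
\]
Let $\tg$ be a mollification of $g$ at scale $\ell_0$. Then $|g-\tg|\lesssim\ell_0$ and $|\partial^\alpha\tg|\lesssim\ell_0^{1-|\alpha|}$ for $\alpha\ne0$. On phase space we write
\[
v=\tg(x)\xi,\qquad \dot f=v\cdot\partial_xf(x,\xi).
\]
Define a positive matrix $B_k(x)$ and a function $z_k\ge0$ by
\[
z_k^2=|B_k(x)\xi|^2=\theta_k^{-2}\ell_k\,(\nabla^2a_k+I)(v,v).
\]
Lemma \ref{L:convex} gives
\begin{gather}
\theta_kz_k\approx\sigma_{\ell_k}(x,v)+\ell_k^{1/2}|\xi|,\qquad
2^{k-j}z_k\lesssim z_j\lesssim4^{k-j}z_k\quad(j\le k),\label{z1}\\
z_k(x+y,\xi)\lesssim(1+|y|/\ell_k)\,z_k(x,\xi),\qquad|\partial_xz_k^2|\lesssim z_k^2/\ell_k.\label{z2}
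\end{gather}
Symbols are considered only on $\{|\xi|\le2R\}$. There $z_k\le C_0/\theta_k$. We let $J$ be the first index with $\theta_J\ge C_0$ and use only $0\le k\le J$. Thus $\theta_k\lesssim1$ and $\ell_k\ge h$.

Let $S_k$ be the class of symbols with
\[
|\partial_x^\alpha\partial_\xi^\beta f|\le C_{\alpha\beta}\,\ell_k^{-|\alpha|}\theta_k^{-|\beta|}.
\]
For $k\ge1$, let $I_k\subset S_k$ be the class for which, for every $N$, these bounds hold with the extra factor $C_N\min(1,z_k)^N$. Put $I_0=S_0$. Membership is always meant uniformly in $h$, $k$ and $K$. If $F(x,v)$ obeys the $S_k$ bounds in $(x,v)$, then $f=F(x,\tg\xi)$ lies in $S_k$. The difference $\dot f-v\cdot\partial_xF$ is a combination of the $\partial_{v_i}F$ with coefficients in $S_k$.

We use the left quantization $\Op(f)=(\kappa f)(x,hD)$, where $\kappa\in C_c^\infty(\{|\xi|<2R\})$ equals $1$ for $|\xi|\le R$. Rescaling $x$ by $\ell_k$ and $\xi$ by $\theta_k$ turns $S_k$ into the standard class $S(1)$, with semiclassical parameter $1/K$. So for $f\in S_k$ the usual calculus \cite[Chapter 4]{Zw} gives
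\begin{gather}
\|1_Q\Op(f)1_{Q'}\|\le C_N(1+\operatorname{dist}(Q,Q')/\ell_k)^{-N}\qquad(Q,Q'\subset\R^n),\label{c1}\\
\|\Op(f)^*-\Op(\bar f)\|\lesssim K^{-1},\label{c2}\\
\Op(f)\Op(f')u=\Op(ff')u+K^{-1}\Op(r)u,\quad r\in I_k,\qquad\text{if }f'\in I_k.\label{c3}
\end{gather}
For \eqref{c3}, note that the composition formula at frequency $\xi$ involves only $f'(\cdot,\xi)$. By \eqref{z2}, $\min(1,z_k(\cdot,\xi))^N$ is an order function of $x/\ell_k$, uniformly in $\xi$. We will never need the composition in the other order. Finally, for a Lipschitz function $m$,
\begin{equation}\label{c4}
\|[m,\Op(f)]\|\lesssim\ell_k\|\nabla m\|_\infty .
\end{equation}
Indeed, mollifying $m$ at scale $\ell_k$ changes it by $O(\ell_k)$, and the commutator with the mollified function is $O(h/\theta_k)$.

We also use the seminorms
\[
|w|_{k,r}=\|B_k(x)^{\otimes r}(hD)^{\otimes r}w\|,\qquad\|w\|_{k,r}=\sum_{s=0}^r|w|_{k,s}.
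\]
Let $j\le k$, let $Q$ run over a tiling by cubes of side $\ell_j$ with centres $x_Q$, and let $f_Q$ be bounded in $S_k$. Then \eqref{c1}, \eqref{z2} and Schur's test give
\begin{equation}\label{freeze}
\sum_Q\|1_Q\Op(f_Q)(B_j(x_Q)hD)^\alpha w\|^2\lesssim|w|_{j,|\alpha|}^2,\qquad|\alpha|\le2 .
\end{equation}

\subsection{The decomposition}
Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_k=\chi(z_k)$ and $\chi_{-1}=1$, and note that $\chi_J=0$. Define
\[
\psi_k=\chi_{k-1}-\chi_k,\quad\zeta_k=\psi_k\Big(\sum_j\psi_j^2\Big)^{-1/2},\quad u_k=\Op(\psi_k)u,\quad\Pi_k=\Op(\chi_k).
\]
Then $u=\sum u_k$, $\Pi_ku=\sum_{j>k}u_j$ and $\sum\zeta_k^2=1$. By \eqref{z1}, for a suitable $C_1$ the functions $\psi_k$, $\zeta_k$ and $\partial\chi_k$ are supported in
\[
\Omega_k=\{C_1^{-1}\le z_k\le C_1\}\quad(k\ge1),\qquad\Omega_0=\{z_0\le C_1\},
\]
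and $\Omega_j$ meets $\Omega_k$ only if $|j-k|\lesssim1$. By Lemma \ref{L:convex}(iii),
\[
\chi_k,\psi_k,\zeta_k\in I_k,\qquad\dot\chi_k,\dot\psi_k,\dot\zeta_k\in\theta_k\ell_k^{-1}I_k .
\]

Fix a large $N_0=N_0(n)$. Let $c_k^0$ be the supremum of $\|\Op(f)u\|$ over those $f\in I_k$ whose defining bounds with $|\alpha|+|\beta|\le N_0$ and $N=N_0$ hold with constant $1$. Define
\[
e_k=2^{-k/2}\cD+\max_j2^{-|k-j|/2}\,2^{3j/2}c_j^0,\qquad c_k=2^{-3k/2}e_k,\qquad\cE^2=\sum_ke_k^2 .
\]
Then $\|\Op(f)u\|\lesssim c_k$ for $f\in I_k$. Also $e_k\le2^{|k-j|/2}e_j$ and $c_k\ge4^{-k}\cD$.

\begin{lemma}\label{L:decomp}
\begin{enumerate}
\item[(i)] If $f\in S_k$ is supported in $\Omega_k$, then $\|\Op(f)u\|_{k,3}\lesssim c_k^0$.
\item[(ii)] $\cE^2\lesssim\cD^2+\sum8^k\|u_k\|^2$.
\item[(iii)] If $f\in S_k$ and $\partial_xf$ is supported in $\Omega_k$, then
\[
P\Op(f)u=-2ih\Op(\dot f)u-h^2\Op(\tg^{ij}\partial_{x_i}\partial_{x_j}f)u+O_{L^2}(\ell_k\cE).
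\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a cube $Q$, let $\varphi_Q$ be a standard cutoff equal to $1$ on $Q$ and supported in $2Q$.

(i) Split a tiling by cubes of side $\ell_k$ into boundedly many families in which the cubes $2Q$ are disjoint. For each family, the operator $\sum_Q\varphi_Q(B_k(x_Q)hD)^\alpha\Op(f)$ has symbol $\sum_Q\varphi_Q(B_k(x_Q)(\xi+hD_x))^\alpha f$. This symbol is in $S_k$ and supported in $\Omega_k$, so it is in $I_k$. Now use \eqref{z2}.

(ii) Let $f$ be as in the definition of $c_k^0$. For all $j$ we have $\|\Op(f)u_j\|\lesssim\|u_j\|$. If $j<k$ and $Q$ has side $\ell_j$, put
\[
f_Q=\varphi_Q\,f\,|2^{j-k}B_j(x_Q)\xi|^{-2}.
\]
The matrix $2^{j-k}B_j(x_Q)$ has norm $O(\theta_k^{-1})$, and $|2^{j-k}B_j(x_Q)\xi|\gtrsim z_k$ on $2Q$. So $f_Q$ obeys the $S_k$ bounds to order $N_0-2$. By \eqref{freeze} and (i),
\[
\|\Op(f)u_j\|\lesssim4^{j-k}|u_j|_{j,2}\lesssim4^{j-k}c_j^0 .
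\]
Hence, for every $m\ge1$,
\[
c_k^0\le C\sum_{j\ge k-m}\|u_j\|+C\sum_{j<k-m}4^{j-k}c_j^0 .
\]
Multiply by $2^{3k/2}$ and take $\ell^2$ norms in $k$. The last term acquires a factor $O(2^{-m/2})$, and it is absorbed for a fixed large $m$.

(iii) We have $P=g^{ij}hD_ihD_j+V+O(h)\cdot hD$ and $hD\Op(f)=\Op((\xi+hD_x)f)$. By \eqref{c4}, the terms in which $f$ is not differentiated sum to $\Op(f)Pu+O(\ell_k\|u\|)=O(\ell_k\cD)$. In the other terms replace $g$ by $\tg$. This costs
\[
O(\ell_0h\ell_k^{-1}c_k)=O(he_k)=O(\ell_k\cE).\qedhere
\]
\end{proof}

\section{Mass estimates at small scales}\label{S:mass}

The purpose of this section is to prove the following.

\begin{proposition}\label{P:mass}
If $K$ is large enough, then $\cE\lesssim\cD$.
\end{proposition}

\subsection{An escape function}
Put
\[
b^0=\sum_k(\chi_{k-1}^2-\chi_k^2)\,v\cdot\nabla a_k,\qquad t_k=v\cdot\nabla(a_{k+1}-a_k).
\]
Then
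\begin{equation}\label{b0dot}
\dot b^0=\sum_k(v\cdot\nabla a_k)^{\textstyle\cdot}\,\psi_k(\chi_{k-1}+\chi_k)+\sum_k2t_k\dot\chi_k\chi_k .
\end{equation}
By Lemma \ref{L:convex}(iii), $|t_k|\lesssim\sigma_{\ell_k}(x,v)$. On $\Omega_k$ we have $t_k\in\theta_kS_k$ and $\dot b^0\in K^28^kS_k$, meaning that the corresponding bounds hold there. The second sum in \eqref{b0dot} has no sign, so $b^0$ has to be corrected.

\begin{lemma}\label{L:escape}
There is a real smooth function $\beta$ such that, on each $\Omega_k$,
\[
\beta\in\theta_kS_k,\qquad\dot\beta\in K^28^kS_k,\qquad\dot b^0+\dot\beta\ge cK^28^k-CK^2 .
\]
\end{lemma}

\begin{proof}
We first treat $x$ and $v$ as independent variables. Let $\ell=\ell(x,v)$ be the largest number in $(0,\ell_0]$ with $\ell\,\sigma_\ell(x,v)\le Kh$. Put $\theta=Kh/\ell$, and let $b_+$ and $b_-$ be the maximum and minimum of $v\cdot p$ on $\Lambda_{\ell(x,v)}(x)$.

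\emph{Step 1: $b_\pm$ are nondecreasing along the lines $x+sv$.}
Let $x_2=x_1+sv$ with $s>0$, and mark quantities at $(x_i,v)$ by a superscript $(i)$. We have
\[
(E(x_2,p)-\ell^{(2)})-(E(x_1,p)-\ell^{(1)})=F(v\cdot p),
\]
where $F(q)=a(x_2)-a(x_1)-sq+\ell^{(1)}-\ell^{(2)}$ is decreasing. Suppose that $b_+^{(2)}<b_+^{(1)}$. A maximizer of $v\cdot p$ on $\Lambda^{(1)}$ then lies outside $\Lambda^{(2)}$, so $F(b_+^{(1)})>0$. It follows that $F(v\cdot p)>0$ on $\Lambda^{(2)}$. Hence $\Lambda^{(2)}\subset\Lambda^{(1)}$, and $\sigma^{(2)}<\sigma^{(1)}$. This forces $\ell^{(2)}\ge\ell^{(1)}$, since otherwise $Kh=\ell^{(2)}\sigma^{(2)}<\ell^{(1)}\sigma^{(1)}\le Kh$. But for $p\in\partial a(x_2)\subset\Lambda^{(2)}$, convexity gives $F(v\cdot p)\le\ell^{(1)}-\ell^{(2)}\le0$. This is a contradiction. For $b_-$, replace $v$ by $-v$.

\emph{Step 2: a Lipschitz escape function.}
For the moment let $\ell$ be a free variable, and write $\sigma=\sigma_\ell(x,v)$. By Lemma \ref{L:convex}(i)--(iii), the extreme values of $v\cdot p$ on $\Lambda_\ell(x)$ and the function $v\cdot\nabla a^\ell$ are locally Lipschitz in $(\ell,x,v)$. Their derivatives $\ell\partial_\ell$, $y\cdot\partial_x$ and $\partial_v$ are $O(\sigma)$, $O(\sigma\,\sigma_\ell(x,y)/\ell)$ and $O(1)$ respectively. Since $\partial_\ell(\ell\sigma)\ge\sigma$, the function $\ell(x,v)$ is locally Lipschitz, with
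\[
|y\cdot\partial_x\log\ell|\lesssim\sigma_\ell(x,y)/\ell,\qquad|\partial_v\log\ell|\lesssim1/\theta .
\]
For a constant $A>0$ define
\[
b=\frac{(v\cdot\nabla a^\ell)|_{\ell=\ell(x,v)}+A(b_++b_-)}{1+2A}.
\]
Write $'$ for $v\cdot\partial_x$. For $p_0\in\partial a(x)$ we have, almost everywhere,
\begin{equation}\label{bbounds}
|b-v\cdot p_0|\lesssim\theta,\quad|\partial_xb|\lesssim\theta/\ell,\quad|\partial_vb|\lesssim1,\quad|b'|\lesssim\theta^2/\ell .
\end{equation}
Where $\ell<\ell_0$ we have $\ell(b_+-b_-)=Kh$, so Step 1 gives
\[
\sigma|\ell'|/\ell=|b_+'-b_-'|\le b_+'+b_-' .
\]
Where $\ell=\ell_0$ we have $\ell'=0$ almost everywhere. By Lemma \ref{L:convex}(iii),
\[
(1+2A)b'\ge c\sigma^2/\ell-C\sigma|\ell'|/\ell+A(b_+'+b_-').
\]
Fix $A\ge C$. Since $\sigma=\theta$ where $\ell<\ell_0$, and $\theta^2/\ell=K^2$ where $\ell=\ell_0$, we obtain
\begin{equation}\label{blower}
b'\ge c(\theta^2/\ell-K^2).
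\end{equation}

\emph{Step 3: smoothing.}
Let $b_k=b*\eta_k$, where $\eta_k\ge0$ is a mollifier in $(x,v)$ at scales $(\ep\ell_k,\ep\theta_k)$. For large $K$, \eqref{z1} shows that $\ell\approx\ell_k$ on $\Omega_k$. For small $\ep$ this persists on the region of integration. We have
\[
b_k'=b'*\eta_k+\sum_i(\partial_{x_i}b)*(v_i\eta_k),
\]
and the last sum is $O(\ep\theta_k^2/\ell_k)$. Now substitute $v=\tg\xi$. By \eqref{bbounds} and \eqref{blower}, on $\Omega_k$ and for $|j-k|\lesssim1$,
\begin{gather*}
b_j-v\cdot\nabla a_k\in\theta_kS_k,\qquad\dot b_j\in K^28^kS_k,\\
|b_j-b_k|\le C\ep\theta_k,\qquad\dot b_j\ge(c-C\ep)K^28^k-CK^2 .
\end{gather*}
The constants in the second line do not depend on $\ep$. Put $\beta=\sum_j\zeta_j^2b_j-b^0$. On $\Omega_k$,
\[
\dot b^0+\dot\beta=\sum_j\zeta_j^2\dot b_j+\sum_j2\zeta_j\dot\zeta_j(b_j-b_k),
\]
and the last sum is $O(\ep K^28^k)$. A fixed small $\ep$ gives the lemma.
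\end{proof}

\subsection{A Rellich identity}
For a real smooth function $A$ put
\[
Y=\tg\nabla A,\qquad X_A=Y\cdot hD+\frac h{2i}\dv Y,\qquad\cM_A(w)=\frac2h\Im\langle Pw,X_Aw\rangle .
\]
The operator $X_A$ is symmetric, and $\cM_A$ is linear in $A$. Integration by parts gives the Rellich--Morawetz identity
\begin{multline*}
\cM_A(w)=\Re\int\big(2g^{il}\partial_lY^j-Y\cdot\nabla g^{ij}\big)hD_iw\,\overline{hD_jw}\\
-\int\Big(Y\cdot\nabla V+\frac{h^2}2\dv(g\nabla\dv Y)\Big)|w|^2,
\end{multline*}
which differentiates $g$ and $V$ only once. If $|\nabla A|\lesssim1$, it becomes
\begin{multline}\label{rellich}
\cM_A(w)=2\Re\int\nabla^2A(g\,hDw,\overline{\tg\,hDw})\\
-\frac{h^2}2\int\dv(g\nabla\dv Y)|w|^2+O(\|\langle hD\rangle w\|^2).
\end{multline}
In particular, with $\mathcal L_k=hD\cdot\tg(\nabla^2a_k)\tg\,hD$,
\begin{equation}\label{rellichk}
\cM_{a_k}(w)=2\langle\mathcal L_kw,w\rangle+O(8^k\|\langle hD\rangle w\|^2).
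\end{equation}
Directly from the definition, $\cM_{a_0}(u)=O(\cD^2)$. So the case $k=0$ gives
\begin{equation}\label{coarse}
\theta_0|u|_{0,1}\lesssim h^{1/3}\cD .
\end{equation}

\subsection{Proof of Proposition \ref{P:mass}}
Write $\cQ(f,f')=\Re\langle\Op(f)u,\Op(f')u\rangle$.

\emph{Step 1: the contribution of $b^0$.}
Summation by parts gives
\begin{equation}\label{telescope}
\sum_k\big(\cM_{a_k}(\Pi_{k-1}u)-\cM_{a_k}(\Pi_ku)\big)-\sum_k\cM_{a_{k+1}-a_k}(\Pi_ku)=\cM_{a_0}(u).
\end{equation}
By Lemma \ref{L:convex}(iii), the symbol of $\mathcal L_k\Op(\psi_k)$ equals $(v\cdot\nabla a_k)^{\textstyle\cdot}\psi_k$ modulo $K8^kI_k$. So by \eqref{rellichk}, the $k$th term of the first sum is
\begin{multline*}
2\Re\langle\mathcal L_ku_k,(\Pi_{k-1}+\Pi_k)u\rangle+O(e_k^2)\\
=2\cQ\big((v\cdot\nabla a_k)^{\textstyle\cdot}\psi_k,\chi_{k-1}+\chi_k\big)+O(Ke_k^2).
\end{multline*}

For the second sum let $X_k=X_{a_{k+1}-a_k}$. For $f\in I_k$,
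\[
X_k\Op(f)u=\Op(t_kf)u+O(h\ell_k^{-1}c_k).
\]
The symbol $t_k$ is linear in $\xi$, and $|t_k|\lesssim\sigma_{\ell_0}(x,v)\lesssim\theta_0z_0$. On a cube $Q$ of side $\ell_0$ it therefore equals $\theta_0m(x)\cdot B_0(x_Q)\xi$ with $m$ bounded. By \eqref{freeze} and \eqref{coarse},
\[
\|X_k\Pi_ku\|\lesssim\theta_0|u|_{0,1}+h\ell_k^{-1}c_k\lesssim h^{1/3}\cE .
\]
Now insert Lemma \ref{L:decomp}(iii), with $f=\chi_k$, into the definition of $\cM$. The remainder contributes $O(h^{-1}\ell_kh^{1/3}\cE^2)=O(2^{-k}\cE^2)$. In the two other terms move $X_k$ to the first factor, whose symbol is supported in $\Omega_k$. The result is
\[
-\cM_{a_{k+1}-a_k}(\Pi_ku)=4\cQ(t_k\dot\chi_k,\chi_k)+O(Ke_k^2+2^{-k}\cE^2).
\]
Thus \eqref{telescope} gives
\begin{equation}\label{q1}
\sum_k\Big(\cQ\big((v\cdot\nabla a_k)^{\textstyle\cdot}\psi_k,\chi_{k-1}+\chi_k\big)+\cQ(2t_k\dot\chi_k,\chi_k)\Big)=O(K\cE^2).
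\end{equation}

\emph{Step 2: the contribution of $\beta$.}
Let $w=\Op(\beta\zeta_k)u$ and $w'=\Op(\zeta_k)u$. Apply Lemma \ref{L:decomp}(iii) to both sides of $\langle Pw,w'\rangle=\langle w,Pw'\rangle$, and divide by $h$. The errors are $O(Ke_k^2+Kc_k\cE)$. Summing, we find
\begin{equation}\label{q2}
\sum_k\Big(\cQ\big((\beta\zeta_k)^{\textstyle\cdot},\zeta_k\big)+\cQ(\beta\zeta_k,\dot\zeta_k)\Big)=O(K\cE^2).
\end{equation}

\emph{Step 3: positivity.}
Every term in \eqref{q1} and \eqref{q2} has the form $K^28^k\cQ(f,f')$, where $f,f'\in I_k$ are real and $f$ is supported in $\Omega_k$. By \eqref{c2} and \eqref{c3}, a real factor from $S_k$ can be moved from one entry of $\cQ$ to the other at a cost $O(K^{-1}c_k^2)$, provided the remaining factors lie in classes $I_j$ with $|j-k|\lesssim1$. Doing this twice gives
\begin{align*}
\cQ(f,f')=\sum_j\cQ(\zeta_j^2f,f')&=\sum_j\cQ(\zeta_jf,\zeta_jf')+O(K^{-1}c_k^2)\\
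&=\sum_j\cQ(\zeta_jff',\zeta_j)+O(K^{-1}c_k^2).
\end{align*}
So a sum of such terms, with boundedly many for each $k$, is determined up to $O(K\cE^2)$ by the function $\sum K^28^kff'$. For the sum of \eqref{q1} and \eqref{q2} this function is $\dot b^0+\dot\beta$, by \eqref{b0dot}.

By Lemma \ref{L:escape} there are $c',C'>0$ such that
\[
\dot b^0+\dot\beta=c'K^2\sum_k8^k\psi_k^2+\sum_k(q\zeta_k)^2-C'K^2\sum_k\zeta_k^2,
\]
where $q\approx K8^{k/2}$ and $q\in K8^{k/2}S_k$ on $\Omega_k$. Since $\cQ(q\zeta_k,q\zeta_k)\ge0$, we conclude that for every $m\ge1$
\[
\sum_k8^k\|u_k\|^2\lesssim\sum_k\|\Op(\zeta_k)u\|^2+K^{-1}\cE^2\lesssim m\cD^2+(8^{-m}+K^{-1})\cE^2 .
\]
Combine this with Lemma \ref{L:decomp}(ii) and take $m$ and $K$ large. \qed

\section{The Neumann estimate in Euclidean coordinates}\label{S:neu}

From now on $K$ is fixed. Let $\sN=\nabla d\cdot g\,hD$, and let $\|\cdot\|_H$ be the norm of $L^2(H,dx')$.

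\begin{proposition}\label{P:model}
For small $h$, $\|\sN u\|_H\lesssim\cD$.
\end{proposition}

We have $\theta_k\approx h/\ell_k$ and $e_k\approx\theta_k\ell_k^{-1/2}c_k$. By Proposition \ref{P:mass}, $\ell_k\cE\lesssim\theta_k^2c_k$. Put
\[
\|w\|_{(k)}=\|w\|_{k,3}+\theta_k^{-2}\|Pw\|.
\]
Lemma \ref{L:decomp} now gives $\|P\Pi_ku\|\lesssim\theta_k^2c_k$, and
\begin{equation}\label{Xbound}
\|\Op(f)u\|_{(k)}\lesssim c_k\quad\text{if } f\in S_k,\ \ \dot f\in\theta_k\ell_k^{-1}S_k,\ \ \operatorname{supp}f\subset\Omega_k .
\end{equation}
Only finitely many seminorms of $f$ and $\dot f$ enter here. By \eqref{z1} and $\ell_k\ge h$, we also have the pointwise bounds
\begin{equation}\label{euclid}
|hDw|\lesssim\theta_k\ell_k^{-1/2}|B_khDw|,\qquad|(g-\tg)hDw|\lesssim h^{1/6}\theta_k|B_khDw|.
\end{equation}

\subsection{Traces at one scale}

\begin{lemma}\label{L:trace}
For $w\in H^\infty(\R^n)$ and $j\ge k$,
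\begin{gather}
\|w\|_H\lesssim\ell_k^{-1/2}\|w\|_{k,1},\qquad
\theta_k^{-1}\|\sN w\|_H\lesssim\|B_khDw\|_H\lesssim\ell_k^{-1/2}\|w\|_{k,2},\label{trace1}\\
\|w\|_{L^2(0<d<\ell_j)}\lesssim\ell_j^{1/2}\|w\|_H+2^{k-j}\|w\|_{k,1}.\label{trace2}
\end{gather}
In particular, $\|\sN u_k\|_H+\theta_k\|u_k\|_H\lesssim e_k$.
\end{lemma}

\begin{proof}
Cover $\{0\le d\le\ell_k\}$ by cubes $Q$ of side $\ell_k$, with a partition of unity $\varphi_Q$ supported in $2Q$. In the closed convex hull of the values of $\nabla d$ on $2Q$, let $\mathbf n_Q$ be the element of least $\tg(x_Q)$-length. Its last component is $1$, so on $2Q$
\[
\nabla d\cdot\tg(x_Q)\mathbf n_Q\ge\mathbf n_Q\cdot\tg(x_Q)\mathbf n_Q\gtrsim1 .
\]
The vector field $Z=\sum\varphi_Q\tg\,\mathbf n_Q$ therefore satisfies $Zd\approx1$ on $\{0\le d\le\ell_k\}$, and $|\dv Z|\lesssim\ell_k^{-1}$. By Lemma \ref{L:convex}(iv), $\ell_k|Zw|\lesssim|B_khDw|$.

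Let $0\le s,t\le\ell_k$, and let $\Sigma$ be the region between $\{d=s\}$ and $\{d=t\}$. The divergence theorem for $|w|^2Z$ gives
\[
\int_{d=t}|w|^2dx'\lesssim\int_{d=s}|w|^2dx'+\ell_k^{-1}\|w\|_{L^2(\Sigma)}\|w\|_{k,1}.
\]
Take $t=0$ and average in $s$ to get the first bound. Take $s=0$ and integrate over $0<t<\ell_j$ to get \eqref{trace2}. By \eqref{z2}, the same argument applies to $|B_khDw|^2$. Finally, $|\sN w|\lesssim\theta_k|B_khDw|$ on $H$, by Lemma \ref{L:convex}(iv) and \eqref{euclid}.
\end{proof}

\subsection{Interaction of different scales}

\begin{lemma}\label{L:green}
For $w\in H^\infty(\R^n)$ and $j\ge k$,
\[
|\langle\sN\Pi_ju,w\rangle_H|\lesssim e_j\big(\|w\|_H+2^{(k-j)/2}\ell_k^{-1/2}\|w\|_{(k)}\big).
\]
\end{lemma}

\begin{proof}
Mollify $d$ at a small multiple of $\ell_j$ to get $\tilde d$ with $|\tilde d-d|\le\ell_j/4$. Let $\rho=\rho_0(\tilde d/\ell_j)$, where $\rho_0\in C_c^\infty(-\frac12,\frac12)$ equals $1$ on $[-\frac13,\frac13]$. Then $\rho=1$ near $H$, and $\rho$ is supported in $\{|d|<\ell_j\}$. By Lemma \ref{L:convex}(iv) and \eqref{euclid},
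\[
|P(\rho w)|\lesssim1_{|d|<\ell_j}\big(|Pw|+\theta_j\theta_k|B_khDw|+\theta_j^2|w|\big).
\]
Apply Green's formula to $\Pi_ju$ and $\rho w$ on $\{d>0\}$. Since $\|\Pi_ju\|+\theta_j^{-2}\|P\Pi_ju\|\lesssim c_j$,
\[
|\langle\sN\Pi_ju,w\rangle_H|\lesssim\|\Pi_ju\|_H\|\sN w\|_H
+h^{-1}c_j\big(\theta_j^2\|w\|_{L^2(0<d<\ell_j)}+\theta_j\theta_k\|w\|_{(k)}\big).
\]
We have $\|\Pi_ju\|_H\lesssim\sum_{i>j}e_i/\theta_i\lesssim e_j/\theta_j$ and $h^{-1}c_j\theta_j^2\approx e_j\ell_j^{-1/2}$. The claim follows from \eqref{trace1} and \eqref{trace2}.
\end{proof}

We cannot take $w=\sN u_k$ in this lemma, because $\nabla d$ is rough. The next lemma provides a substitute.

\begin{lemma}\label{L:approx}
There are $\ep,\delta_0>0$ and $C_2\ge1$ such that, for every $k$ and $h^{1/10}\le\delta\le\delta_0$, some $w\in H^\infty(\R^n)$ satisfies
\[
\|\sN u_k-w\|_H\lesssim\delta^\ep e_k,\qquad\ell_k^{-1/2}\|w\|_{(k)}\lesssim\delta^{-C_2}e_k .
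\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_k$ and $\theta=\theta_k$.

\emph{Step 1: construction of $w$.}
Consider the metric
\[
G_x(y)=\ell^{-1}(\nabla^2a_k(x)+I)(y,y)\approx\ell^{-2}\sigma_\ell(x,y)^2+\ell^{-1}|y|^2 .
\]
It is slowly varying by Lemma \ref{L:convex}(ii). So, for a small fixed $\varrho$, there is a partition of unity $\varphi_\iota\ge0$ subordinate to ellipsoids $\cU_\iota=\{G_{x_\iota}(x-x_\iota)<\varrho^2\}$ with the following properties \cite[Lemma 18.4.4]{Ho}. The $\varphi_\iota$ have bounded derivatives with respect to $G$, the $4\cU_\iota$ have bounded overlap, and $G_x\approx G_{x_\iota}$ on $4\cU_\iota$. We keep only those $\cU_\iota$ which meet $H$.

By Lemma \ref{L:convex}(ii), $a(x_\iota+y)+a(x_\iota-y)-2a(x_\iota)\le\ell$ whenever $x_\iota+y\in4\cU_\iota$. The same holds for $\gamma_i$, because $a-\gamma_i$ is convex. Hence $\gamma_i$, minus a supporting affine function at $x_\iota$, is $O(\ell)$-Lipschitz with respect to $G_{x_\iota}$ on $3\cU_\iota$. By Lemma \ref{L:convex}(iv) at a point of $H\cap\cU_\iota$, so is $d$ itself.

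Let $d_\iota$ be the mollification of $d$ over $G_{x_\iota}$-balls of radius $\delta$, and put
\[
\mathbf n=\sum_\iota\varphi_\iota\nabla d_\iota,\qquad w=\mathbf n\cdot\tg\,hDu_k .
\]
For $r\ge0$,
\[
|\nabla^r\mathbf n(y_1,\dots,y_r)\cdot y_0|\le C_r\delta^{-r}\ell\prod_{i=0}^rG_x(y_i)^{1/2}.
\]
Also $G_x(y)^{1/2}\lesssim|y|/\ell$, and $G_x(v)^{1/2}=\theta z_k/\ell$. Therefore $w=\theta\Op(f)u$, where $f=\theta^{-1}\mathbf n\cdot\tg(\xi+hD_x)\psi_k$ satisfies the hypotheses of \eqref{Xbound} with seminorms bounded by powers of $\delta^{-1}$. This proves the second estimate.

Let $U_\iota=\tilde\varphi_\iota u_k$, where $\tilde\varphi_\iota$ is a standard cutoff equal to $1$ on $\cU_\iota$ and supported in $2\cU_\iota$. By \eqref{euclid}, $|[P,\tilde\varphi_\iota]u_k|\lesssim\theta^2(|u_k|+|B_khDu_k|)$. Hence $\sum\|U_\iota\|_{(k)}^2\lesssim c_k^2$. Replacing $g$ by $\tg$ in $\sN u_k$ costs $O(h^{1/6}e_k)$ in $L^2(H)$, by \eqref{euclid} and \eqref{trace1}. So it suffices to fix $\iota$, normalize $U=U_\iota$ by $\|U\|_{(k)}=1$, and prove
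\begin{equation}\label{goal}
\ell\int_H|\ell^{-1}(\nabla d-\nabla d_\iota)\cdot W|^2dx'\lesssim\delta^{2\ep},\qquad W=\frac\ell\theta\,\tg\,hDU .
\end{equation}

\emph{Step 2: coordinates and a gap.}
Choose a basis $\mathbf e_i$ and coordinates $x=x_\iota+\sum L_iy_i\mathbf e_i$ in which
\[
\tg(x_\iota)=\sum\mathbf e_i\otimes\mathbf e_i,\qquad G_{x_\iota}=|dy|^2 .
\]
Then $\ell\lesssim L_i\lesssim\ell^{1/2}$. Put $\mu_i=\ell^2/L_i^2$ and $\sD_i=\mu_i\partial_{y_i}$. In the basis $\mathbf e_i$ we have $\tg^{il}=\delta_{il}+O(\ell^{1/2})$ on $2\cU_\iota$, and likewise for $g$. It follows from \eqref{euclid} that $\|\sD^\alpha U\|\lesssim1$ for $|\alpha|\le3$. We measure the vector $W$ in the coordinates $y$, but volume integrals are still taken with respect to $dx$. Up to a constant factor,
\[
W^i=\sum_l\tg^{il}\frac{L_l}{L_i}\,\sD_lU .
\]
The coefficients here are bounded, and their $x$-gradients are $O(\ell^{-1/2})$. Thus $\|W\|\lesssim1$. Also $\ell\|W\|_H^2\lesssim1$, by \eqref{trace1}.

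Let $\tau=\delta^{1/(2\cdot16^n)}$. The $n+1$ intervals $(T^4,T^{1/4})$ with $T=\tau^{16^s}$, $0\le s\le n$, are disjoint. So we may fix $T\in[\delta^{1/2},\tau]$ such that every index $i$ is either
\[
\text{\emph{slow}: }\mu_i\ge T^{1/4},\qquad\text{or \emph{fast}: }\mu_i\le T^4 .
\]
Note that $T\ge h^{1/20}$.

Let $\Gamma$ be $\ell^{-1}(\gamma_1+\gamma_2)$ minus an affine function, chosen so that $\Gamma$ is convex and $O(1)$-Lipschitz in $y$ on $3\cU_\iota$. Let $\Gamma_T$ be its mollification at scale $T$ in $y$, by a nonnegative kernel which is $\gtrsim T^{-n}$ on $\{|y|\le2T\}$. Then $|\partial_y^\alpha\Gamma_T|\lesssim T^{1-|\alpha|}$ on $2\cU_\iota$ for $\alpha\neq0$. Put
\[
F=\nabla^2\Gamma_T(W,\overline W)\ge0 .
\]

\emph{Step 3: we have $\int F\lesssim T^{-1/2}$.}
Apply \eqref{rellich} to $U$ with $A=\ell\Gamma_T$, and divide by $\theta^2/\ell\approx h^2\ell^{-3}$. Freezing $g$ and $\tg$ at $\tg(x_\iota)$ gives
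\begin{align*}
\ell\dv Y&=\sum_i\mu_i\partial_{y_i}^2\Gamma_T+O(\ell^{1/2}T^{-1}),\\
\ell^3\dv(g\nabla\dv Y)&=\sum_{i,l}\mu_i\mu_l\,\partial_{y_i}^2\partial_{y_l}^2\Gamma_T+O(\ell^{1/2}T^{-3}).
\end{align*}
Both remainders are $O(1)$. By \eqref{euclid}, the Hessian term in \eqref{rellich} contributes $2\int F+O(h^{1/6}T^{-1})$, and the final error term contributes $O(1)$.

If $i$ or $l$ is fast, then $|\mu_i\mu_l\partial_{y_i}^2\partial_{y_l}^2\Gamma_T|\lesssim T$. If both are slow, then
\[
\int\mu_i\mu_l(\partial_{y_i}^2\partial_{y_l}^2\Gamma_T)|U|^2
=-\mu_l^{-1}\int(\partial_{y_i}\Gamma_T)\,\sD_i\sD_l^2|U|^2=O(T^{-1/4}).
\]
Since $\|PU\|\le\theta^2$, the left side of \eqref{rellich} contributes at most a constant times
\[
\theta^{-1}\|X_AU\|\lesssim1+\sum_i\|\mu_i(\partial_{y_i}^2\Gamma_T)U\|.
\]
Finally, $0\le\mu_i\partial_{y_i}^2\Gamma_T\lesssim T^{-1}$, so
\[
\|\mu_i(\partial_{y_i}^2\Gamma_T)U\|^2\lesssim T^{-1}\int\mu_i(\partial_{y_i}^2\Gamma_T)|U|^2
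=-T^{-1}\int(\partial_{y_i}\Gamma_T)\sD_i|U|^2\lesssim T^{-1}.
\]

\emph{Step 4: we have $\ell\int_HF\,dx'\lesssim T^{-7/8}$.}
Write $\ell\partial_{x_n}=\sum\alpha_i\mu_i^{1/2}\partial_{y_i}$ with bounded constants $\alpha_i$. Let $Z$ be the part of this sum with slow indices. Then $Z=\ell\partial_{x_n}+O(T^2)\cdot\partial_y$, so $Zd\ge\ell/2$ on $2\cU_\iota$ if $\delta_0$ is small. The Hessian of $\Gamma_T$ is independent of $x_n$, so $|Z\nabla^2_y\Gamma_T|\lesssim1$. Since $Z=\sum_{\rm slow}\alpha_i\mu_i^{-1/2}\sD_i$, we have $\|ZW\|\lesssim T^{-1/8}$. The divergence theorem on $\{d>0\}$ and the Cauchy--Schwarz inequality give
\[
\ell\int_HF\,dx'\lesssim\int|ZF|\lesssim1+\Big(\int F\Big)^{1/2}T^{-1/2}\|ZW\|\lesssim T^{-7/8}.
\]

\emph{Step 5: conclusion.}
Let $\eta=T^{1/(8n)}$, so that $\delta\le\eta T$. Let $\mathbf u$ be a real unit vector in the $y$ coordinates. By convexity, at every point of the ball $B(y,\eta T)$ the derivative of $\gamma_i/\ell$ in the direction $\mathbf u$ lies between the backward and forward difference quotients of step $T$. These quotients vary by $O(\eta)$ over the ball. So for each $\bar y\in B(y,\eta T)$,
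\[
|\ell^{-1}(\nabla d-\nabla d_\iota)(y)\cdot\mathbf u|\lesssim\eta+T^{-1}\big(\Gamma(\bar y+T\mathbf u)+\Gamma(\bar y-T\mathbf u)-2\Gamma(\bar y)\big).
\]
Average over $\bar y$. The last term is then at most $C(\eta T)^{1-n}$ times the mass of the measure $\nabla^2\Gamma(\mathbf u,\mathbf u)$ in $B(y,2T)$. This is at most $C\eta^{1-n}T\,\nabla^2\Gamma_T(y)(\mathbf u,\mathbf u)$. The left side is bounded, so its square obeys the same estimate. Applying this to the real and imaginary parts of $W$, we get
\[
|\ell^{-1}(\nabla d-\nabla d_\iota)\cdot W|^2\lesssim\eta|W|^2+\eta^{1-n}TF
\]
almost everywhere on $H$. By Step 4, the left side of \eqref{goal} is
\[
O(\eta+\eta^{1-n}T^{1/8})=O(\eta)=O(\tau^{1/(8n)}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:model}]
Fix $k$. For $1\le m\le J-k$, let $w_m$ be given by Lemma \ref{L:approx} with $\delta=\delta_02^{-m/(4C_2)}$. This is allowed for small $h$, because $2^{-J}\ge h^{1/3}$. Put $w_0=0$. Summation by parts gives
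\[
\sum_m\langle\sN u_{k+m},\sN u_k\rangle_H
=\sum_m\langle\sN u_{k+m},\sN u_k-w_m\rangle_H+\sum_m\langle\sN\Pi_{k+m-1}u,w_m-w_{m-1}\rangle_H .
\]
For some $\ep'\in(0,1/4]$ we have
\begin{gather*}
\|\sN u_k-w_m\|_H+\|w_m-w_{m-1}\|_H\lesssim2^{-\ep'm}e_k,\\
\ell_k^{-1/2}\|w_m-w_{m-1}\|_{(k)}\lesssim2^{m/4}e_k .
\end{gather*}
By Lemmas \ref{L:trace} and \ref{L:green}, the $m$th term of each sum on the right is $O(2^{-\ep'm}e_ke_{k+m})$. Therefore
\[
\|\sN u\|_H^2\lesssim\sum_k\sum_{m\ge0}2^{-\ep'm}e_ke_{k+m}\lesssim\cE^2\lesssim\cD^2 .\qedhere
\]
\end{proof}

\section{Manifolds with boundary: proof of Theorem \ref{main2}}\label{S:bdry}

\subsection{Removing the frequency cutoff}
We first show that $\|\sN u\|_H\lesssim\cD$ for every $u\in H^2(\R^n)$ and $0<h\le1$. We use the standard elliptic and trace estimates
\[
\|\langle hD\rangle^2w\|\lesssim\|w\|+\|Pw\|,\qquad\|\sN w\|_H\lesssim h^{-1/2}\|\langle hD\rangle^2w\|.
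\]
These settle the case in which $h$ is bounded below.

For small $h$, let $\kappa_0\in C_c^\infty(\R^n)$ equal $1$ on a large ball. Schur's test gives $\|[m,\kappa_0(hD)]\|\lesssim h$ for Lipschitz $m$. Hence $\|[P,\kappa_0(hD)]u\|\lesssim h\cD$, and Proposition \ref{P:model} handles $\kappa_0(hD)u$. The remainder $w=u-\kappa_0(hD)u$ satisfies $\langle Pw,w\rangle\ge\|w\|^2$ if the ball is large enough. So $\|w\|\le\|Pw\|\lesssim h\cD$, and $\|\sN w\|_H\lesssim h^{1/2}\cD$.

\subsection{Changes of coordinates}
We need to know that the image of a DC graph under a $C^{1,1}$ diffeomorphism $\Psi^{-1}$ is locally contained in finitely many DC graphs, with uniform bounds. The following argument is of the type used in \cite{Za}. The image is $\{A_1=A_2\}$, where
\[
A_1=(x_n+\gamma_2)\circ\Psi+C|x|^2,\qquad A_2=\gamma_1\circ\Psi+C|x|^2 .
\]
These functions are convex for large $C$. After a rigid motion, $\partial_{x_n}(A_1-A_2)\ge c>0$ on a small cylinder $\{|x'|\le r,\ |x_n|\le r\}$. The functions
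\[
m_s(x')=\min_{|t|\le r}\big(\max(A_1,A_2)(x',t)-st\big)
\]
are convex and uniformly Lipschitz, and they extend to $\R^{n-1}$ with these properties. At an interior point where $A_1=A_2$, the subdifferential of $\max(A_1,A_2)$ in $x_n$ has length at least $c$. It thus contains two consecutive points $s<s'$ of a fixed finite grid of mesh $c/2$. Both minima are then attained at $t=x_n$, so
\[
x_n=\frac{m_s(x')-m_{s'}(x')}{s'-s}.
\]
This proves the claim. The normals of two Lipschitz graphs agree up to sign almost everywhere on their intersection. It is therefore enough to estimate the Neumann data on the covering graphs.

\subsection{Reflection and localization}
Let $u$ be as in Theorem \ref{main2}, and let $\cD$ now denote the quantity in parentheses there. Integration by parts gives $\|h\nabla u\|_{L^2(M)}\lesssim\cD$. So in any chart
\begin{equation}\label{local}
g^{ij}hD_ihD_ju+Vu=O_{L^2}(h\cD).
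\end{equation}

In a boundary chart $\{x_n\ge0\}$, let $m(x')=(g^{jn}/g^{nn})(x',0)$, $j<n$. With $\eta$ a mollifier on $\R^{n-1}$, change coordinates by
\[
x\mapsto\Big(x'-x_n\int m(x'+x_nz)\eta(z)\,dz,\ x_n\Big).
\]
The integral has bounded first derivatives, and its second derivatives are $O(1/|x_n|)$. So this map is a $C^{1,1}$ diffeomorphism near a given boundary point. In the new coordinates $g^{jn}=0$ on $\{x_n=0\}$ for $j<n$. Extend these coefficients oddly in $x_n$, and extend the other coefficients and $V$ evenly. All the extensions are Lipschitz. Extend $u$ oddly in the Dirichlet case and evenly in the Neumann case. The extension is in $H^2$ and satisfies \eqref{local}.

Now multiply $u$ by a cutoff supported in a small interior or reflected chart, and extend the coefficients to $\R^n$. The resulting function $w$ satisfies $\|w\|+h^{-1}\|Pw\|\lesssim\cD$. On each covering graph, $|h\partial_\nu w|\approx|\sN w|$, and surface measure is comparable to $dx'$. Summing the Euclidean estimate over finitely many charts and graphs proves Theorem \ref{main2}, and hence Theorem \ref{main}. \qed

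\section{Optimality: proof of Theorem \ref{sharp}}\label{S:sharp}

\subsection{Rough hypersurfaces}
Near the equatorial circle of $\mathbb S^n\subset\mathbb C\times\R^{n-2}\times\R$, use the parametrization $((1-|y|^2-t^2)^{1/2}e^{is},y,t)$. The highest weight harmonic
\[
u_k=k^{(n-1)/4}(1-|y|^2-t^2)^{k/2}e^{iks}
\]
has $L^2$ norm comparable to $1$ and frequency comparable to $k$.

Choose cutoffs $\varphi_j(s)=\varphi(2^js)$, $j\ge1$, where $\varphi\in C_c^\infty(1,2)$ equals $1$ on an interval. Let $\tilde\varphi\in C_c^\infty(\R^{n-2})$ equal $1$ for $|y|\le1$; this factor is omitted if $n=2$. For integers $k_j$, define $r_j$ by $4^jr_j^2=k_j^{-1/2}$. Take $k_j$ so large that $r_j\le2^{-j^2-2j}$ and $4^jr_j\le\omega(r_j)$. Let $H$ be the great sphere $\{t=0\}$, modified locally to be the graph of
\[
\gamma(s,y)=\sum_jk_j^{-1/2}\sin(s/r_j)\,\varphi_j(s)\,\tilde\varphi(y/r_j).
\]
The terms have disjoint supports. The $j$th has gradient $O(4^jr_j)$ and Hessian $O(4^j)$. By concavity, $4^j\min(r,r_j)\le\omega(r)$ for all $r>0$. Hence $\gamma\in C^{1,\omega}$. If $n\ge3$, then also $\int|\nabla^2\gamma|^p\le C_p\sum4^{jp}r_j<\infty$ for every $p<\infty$.

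Put $k=k_j$ and consider the part of $H$ where $\varphi_j=1$ and $|y|\le k^{-1/2}$. There $|u_k|^2\approx k^{(n-1)/2}$, and
\[
k^{-1}|\partial_\nu u_k|\ge\big(c\,4^jr_j|\cos(s/r_j)|-Ck^{-1/2}\big)|u_k|.
\]
For large $j$ it follows that
\[
\|k^{-1}\partial_\nu u_k\|_{L^2(H)}^2\gtrsim2^{-j}k^{1/2}(4^jr_j)^2=2^j .
\]
This proves (a).

\subsection{Rough metrics}
We trap waves along a line where the metric is singular, in the spirit of \cite{SS}. On $(\R/2\pi\mathbb Z)^2$ take the metric $\rho(t)(ds^2+dt^2)$, where $\rho=1-\ep\,\omega(|t|)$ for $|t|\le\pi$ and $\ep>0$ is small. If $n>2$, take the product with a flat torus. Let $H=\{t=0\}$.

Let $\lambda_k^2$ be the lowest eigenvalue of
\[
-f''+k^2f=\lambda^2\rho f\quad\text{on }(0,\pi),\qquad f(0)=f(\pi)=0,
\]
with real eigenfunction $f_k$ normalized by $\int_0^\pi f_k^2=1$. Extending $f_k$ oddly, we obtain a Laplace eigenfunction $e^{iks}f_k(t)$ with $L^2$ norm comparable to $1$. Test functions supported near $t=0$ show that $\lambda_k/k\to1$. The equation then gives
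\[
\ep\int_0^\pi\omega f_k^2\le1-k^2/\lambda_k^2\to0,
\]
so the measures $f_k^2\,dt$ concentrate at $0$. Integrating the identity
\[
\big(f_k'^2+(\lambda_k^2\rho-k^2)f_k^2\big)'=\lambda_k^2\rho'f_k^2
\]
over $(0,\pi)$, we get
\[
\lambda_k^{-2}f_k'(0)^2\ge\ep\int_0^\pi\omega'f_k^2 .
\]
The right side tends to infinity, because $\omega'\ge0$ and $\omega'(t)\to\infty$ as $t\to0$. This proves (b). \qed

\end{document}
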